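\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\Sigma}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Sl}{\mathcal S}
\newcommand{\bg}{\bar g}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{On the thin sandwich conjecture for the vacuum Einstein equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wheeler's thin sandwich conjecture asserts that a Riemannian metric and its time derivative determine a vacuum spacetime through the constraint equations. Bartnik and Fodor proved a local version under a curvature inequality and a non-degeneracy assumption. We decide the local conjecture in Sobolev spaces, without loss of derivatives, for generic slicings of every spatially compact vacuum spacetime.

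In the first part, we show that for a generic Cauchy hypersurface and a generic lapse, the linearised equations have no solutions other than Killing fields. This needs no ellipticity. If one more time derivative of the metric is given, we obtain global uniqueness for the non-linear problem.

In the second part, we show that the problem is generically well-posed if the momentum is definite and there are no Killing fields, and that it is never well-posed otherwise. In fact, generic Sobolev data admit no equally regular solution with indefinite momentum.

The results hold in all spacetime dimensions at least four and for every cosmological constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the superspace picture of general relativity, a spacetime is a curve of Riemannian metrics on a fixed manifold. This paper concerns the question of when a point and a tangent vector determine such a curve.

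The question goes back to Baierlein, Sharp and Wheeler \cite{BSW62}. Let $\S$ be a closed connected manifold of dimension $n\geq3$ and let $\Lambda\in\R$. Given a Riemannian metric $g$ and a symmetric $(0,2)$-tensor $\dot g$ on $\S$, one looks for a symmetric $(0,2)$-tensor $k$, a lapse $N>0$ and a shift vector field $\beta$ solving the \emph{thin sandwich equations}
\begin{align}
2Nk+\Lie_\beta g&=\dot g, \label{eq:ts1}\\
\Scal(g)-|k|^2+(\tr k)^2&=2\Lambda, \label{eq:ts2}\\
\div\big(k-(\tr k)g\big)&=0. \label{eq:ts3}
\end{align}
By \cite{CBG69}, a smooth solution determines a maximal vacuum development of $(g,k)$. The \emph{thin sandwich conjecture} asserts that these equations are uniquely solvable. It has long been known that this cannot hold for all data \cite{BO69,CF79}. What remains is the \emph{local} conjecture: given a slicing of an actual spacetime, are the equations uniquely solvable for all nearby $(g,\dot g)$?

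The main known result is due to Bartnik and Fodor \cite{BF93}. In the vacuum case, it gives a positive answer for $n=3$, provided that
\begin{itemize}
\item[(a)] $\Scal(g)<2\Lambda$ everywhere, and
\item[(b)] the equation $2uk+\Lie_bg=0$ has only the solution $(u,b)=0$.
\end{itemize}
Giulini \cite{Giu99} included dynamical matter fields. Avalos, Dahia, Romero and Lira \cite{ADRL17} extended the theorem to all $n\geq3$ and constructed data satisfying its hypotheses on every closed manifold. Avalos and Lira \cite{AL19} studied umbilical data and obtained generic well-posedness within that class.

Bartnik and Fodor also identified two difficulties. Firstly, the equation in (b) can have many more solutions than those coming from Killing fields. Secondly, the linearised equations are elliptic only if the \emph{momentum}
\[
\pi:=k-(\tr k)g
\]
is definite. Definiteness follows from (a), but it fails, for example, on every maximal hypersurface. They expected that the problem is not well-posed in general when $\pi$ is indefinite; see also \cite[Sec.~4.2]{BI04}. We resolve both points, in an arbitrary vacuum spacetime with closed Cauchy hypersurfaces.

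Our first main result, Theorem \ref{thm:unique}, concerns uniqueness. For a generic Cauchy hypersurface and a generic lapse, every solution of the linearised thin sandwich equations comes from a Killing field. Nothing is assumed about $\pi$ or $\Scal(g)$, and the spacetime itself is not perturbed. The same method gives a non-linear and global statement, Theorem \ref{thm:global}: for a generic foliation, $(g,\dot g,\ddot g)$ determines the vacuum development. If there are no Killing fields, it also determines the lapse and the shift.

Our second main result, Theorem \ref{thm:wellposed}, concerns well-posedness in Sobolev spaces, where, as in \cite{BF93}, the tensor $k$ and the lapse $N$ are as regular as $\dot g$. For generic slicings, it says that
\[
\text{the problem is well-posed}\iff
\begin{cases}\pi\text{ is definite, and}\\ \text{the spacetime has no non-trivial Killing field.}\end{cases}
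\]
The implication from left to right holds for every slicing. It rests on Theorem \ref{thm:nonexistence}: for every smooth $g$ and generic $\dot g\in H^s$, the non-linear equations have no $H^s$-solution with indefinite momentum.

The uniqueness proof has two steps. By self-adjointness, an element of the kernel that survives all perturbations of the lapse must be pointwise null for the DeWitt metric. This is one extra equation, and it turns the lapse from a free function into an unknown of a determined system. A count of jets shows that generic functions solve no such system. Counting jets against Cauchy data is a classical idea, see \cite{Gro86}, and jet arguments were used to exclude Killing initial data in \cite{BCS05}. The non-existence proof uses weak limits of oscillating sequences, in the spirit of \cite{Tar90}.

We fix the function spaces in Section \ref{sec:spaces} and linearise the equations in Section \ref{sec:lin}. Uniqueness is proven in Section \ref{sec:unique}, and well-posedness is treated in Section \ref{sec:wp}. The count of jets is in the appendix.

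Two questions about indefinite momentum are not answered here. We do not decide solvability when a loss of derivatives is allowed, in particular in the $C^\infty$ category. Moreover, when only $(g,\dot g)$ is given, our uniqueness statement in that case is infinitesimal.

\section{The function spaces}\label{sec:spaces}

Throughout, $(M,\bg)$ is a smooth globally hyperbolic spacetime of dimension $n+1\geq4$, with a closed connected Cauchy hypersurface $\S$, satisfying
\begin{equation}\label{eq:einstein}
\Ric(\bg)=\frac{2\Lambda}{n-1}\,\bg .
\end{equation}
By \cite{BS05}, we may write $M=\R\times\S$, where $\partial_t$ is future pointing timelike and the level sets of $t$ are spacelike Cauchy hypersurfaces. The smooth spacelike Cauchy hypersurfaces are then precisely the graphs $t=f(x)$ with $f$ in
\[
\Sl:=\{f\in C^\infty(\S)\mid\text{the graph of }f\text{ is spacelike}\}.
\]
For $f\in\Sl$, let $\nu$ be the future unit normal of the graph and let $(g,k)$ be its first and second fundamental forms, regarded as tensors on $\S$. They satisfy \eqref{eq:ts2} and \eqref{eq:ts3}. In local coordinates,
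\begin{equation}\label{eq:khess}
k_{ij}=\rho\,\partial_i\partial_jf+(\text{a function of the 1-jet of }f),\qquad \rho:=-\bg(\partial_t,\nu)>0 .
\end{equation}

Both $\Sl$ and the set of smooth lapses $N>0$ are open subsets of the Fr\'echet space $C^\infty(\S)$, and are therefore Baire spaces. A property is \emph{generic} if it holds on a residual set. We write $H^s$ for the $L^2$-Sobolev spaces of tensor fields on $\S$. Unless a Sobolev space is specified, all tensor fields are smooth.

We identify vectors and covectors using $g$ and put $\xi\odot b:=\xi\otimes b+b\otimes\xi$. For symmetric $(0,2)$-tensors $a,c$, define
\[
Sa:=a-(\tr a)g,\qquad G(a,c):=\langle Sa,c\rangle .
\]
The map $S$ is invertible, and $G$ is the DeWitt metric. In this notation $\pi=Sk$, and \eqref{eq:ts2} reads
\[
G(k,k)=\Scal(g)-2\Lambda .
\]

\begin{definition}
We call $\pi$ \emph{definite} if $\pi(\xi,\xi)\neq0$ for all non-zero $\xi\in T^*\S$. We call it \emph{indefinite} if $\pi(\xi,\xi)$ takes both signs on $T^*\S$.
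\end{definition}

If $\pi(\xi,\xi)=0$ for a unit covector $\xi$, then $G(k,k)=|k|^2-k(\xi,\xi)^2\geq0$ at that point. This is why condition (a) implies definiteness.

\section{Linearising the thin sandwich equations}\label{sec:lin}

\subsection{Variations of the hypersurface}

If the hypersurface is moved with velocity $u\nu+b$, where $u$ is a function and $b$ is tangential, then the first variations of $g$ and $k$ are
\begin{align*}
P(u,b)&:=2uk+\Lie_bg,\\
Q_k(u,b)&:=\Lie_bk+\Hess\, u+u\Big(2k\circ k-(\tr k)k-\Ric(g)+\frac{2\Lambda}{n-1}g\Big).
\end{align*}
See \cite[Sec.~3.2]{BI04}. For $\Lambda=0$, these are the gauge producing initial data of \cite[Sec.~4.3]{Pet18}. The following lemma is due to Moncrief \cite{Mon75}. We recall the argument, since we allow $\Lambda\neq0$.

\begin{lemma}\label{le:killing}
The vector field $u\nu+b$ is the restriction of a Killing field of $(M,\bg)$ if and only if $P(u,b)=0$ and $Q_k(u,b)=0$.
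\end{lemma}

\begin{proof}
The flow of a Killing field preserves both fundamental forms. For the converse, solve $\tr_{\bg}\bar\nabla^2X+\Ric(\bg)(X)=0$ with $X=u\nu+b$ on the hypersurface. Choose $\bar\nabla_\nu X$ such that $h:=\Lie_X\bg$ satisfies $h(\nu,\cdot)=0$ there. Then $h$ solves the linearisation of \eqref{eq:einstein}, together with the gauge condition $\div_{\bg}(h-\frac12(\tr_{\bg}h)\bg)=0$. Hence it solves a homogeneous linear wave equation.

Since $P(u,b)=0$, the tensor $h$ vanishes along the hypersurface. Since $Q_k(u,b)=0$, so does the tangential part of $\bar\nabla_\nu h$. The remaining components of $\bar\nabla_\nu h$ vanish by the gauge condition. Thus $h=0$.
\end{proof}

\subsection{The linearised equations}

Let us keep $(g,\dot g)$ fixed and denote a variation of $(k,N,\beta)$ by $(m,u,b)$.

\begin{definition}
The \emph{linearised thin sandwich equations} are
\begin{equation}\label{eq:lin}
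2Nm+P(u,b)=0,\qquad G(k,m)=0,\qquad \div Sm=0 .
\end{equation}
\end{definition}

They do not involve $\beta$. By Lemma \ref{le:killing}, every Killing field gives a solution $(0,u,b)$. All symbol computations below reduce to two facts from linear algebra, at a single point of $\S$.

\begin{lemma}\label{le:symbol}
Let $N>0$ and $\pi(\xi,\xi)\neq0$, and put $H:=\ker\xi$. Then $k|_H\neq0$. Assume that symmetric tensors $\kappa,C$ and a covector $b$ satisfy
\[
2N\kappa+C+\xi\odot b=0,\qquad (S\kappa)(\xi,\cdot)=0,\qquad G(k,\kappa)=G(C,\kappa)=0 .
\]
Then $\kappa=0$ and $C|_H=0$. If moreover $C=0$, then $b=0$.
\end{lemma}

\begin{proof}
We may assume that $|\xi|=1$. The first claim follows from $\pi(\xi,\xi)=-\tr(k|_H)$.

Pairing the first equation with $S\kappa$ gives $G(\kappa,\kappa)=0$. The second equation says that $\kappa(\xi,\cdot)$ vanishes on $H$ and that $\tr(\kappa|_H)=0$. Hence $G(\kappa,\kappa)=|\kappa|_H|^2$, and therefore $\kappa=c\,\xi\otimes\xi$ for some $c\in\R$. Now $0=G(k,\kappa)=c\,\pi(\xi,\xi)$ gives $\kappa=0$. Thus $C=-\xi\odot b$, which implies the remaining claims.
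\end{proof}

\begin{lemma}\label{le:restrict}
Let $a,c$ be linearly independent symmetric tensors. Then there is a covector $\xi$ with $(Sa)(\xi,\xi)\neq0$ such that the restrictions of $a$ and $c$ to $\ker\xi$ are linearly independent.
\end{lemma}

\begin{proof}
The vectors $(a(v,v),c(v,v))$ span $\R^2$, so two vectors $v$ suffice to give a basis. Since $n\geq3$, these two vectors lie in a hyperplane. Hence the open set of covectors for which the restrictions are independent is non-empty. It meets the dense set where $(Sa)(\xi,\xi)\neq0$.
\end{proof}

\section{Uniqueness}\label{sec:unique}

We now state our first main result.

\begin{thm}[Generic uniqueness up to Killing fields]\label{thm:unique}
There is a residual set $\Sl_0\subset\Sl$ with the following property. For every $f\in\Sl_0$ and a residual set of lapses $N$, the solutions of \eqref{eq:lin} are precisely the triples $(0,u,b)$ for which $u\nu+b$ is the restriction of a Killing field of $(M,\bg)$.
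\end{thm}

The theorem is the combination of Propositions \ref{prop:slice} and \ref{prop:lapse} below. Both proofs use Lemma \ref{le:jets}. It says that a generic function is nowhere a component of a solution to a given system of differential equations, at points where the symbol of the system is injective in some direction. We always apply it in each chart of a finite atlas of $\S$.

\subsection{Generic hypersurfaces}

We first show that condition (b) holds generically, up to Killing fields.

\begin{prop}\label{prop:slice}
For all $f$ in a residual set $\Sl_0\subset\Sl$, the following hold.
\begin{itemize}
\item[(i)] The tensor $k$ vanishes nowhere, and $G(k,k)\neq0$ on a dense subset of $\S$.
\item[(ii)] If $P(u,b)=0$, then $u\nu+b$ is the restriction of a Killing field.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{eq:khess}, the condition $k=0$ defines a submanifold of codimension $n(n+1)/2>n$ in the space of 2-jets of $f$. By Thom's transversality theorem, $k$ generically vanishes nowhere. For fixed $x\in\S$, the condition $G(k,k)(x)\neq0$ is open in $\Sl$. It is also dense, again by \eqref{eq:khess}. Letting $x$ run through a countable dense set proves (i).

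To prove (ii), assume that $P(u,b)=0$ and put $X:=u\nu+b$ and $m:=Q_k(u,b)$. In local coordinates, let $\iota(x):=(f(x),x)$ and consider the embeddings $\iota+\epsilon X$. Write $\delta$ for the derivative at $\epsilon=0$. Then $\delta g=0$ and $\delta k=m$. Differentiating \eqref{eq:ts2} gives
\begin{equation}\label{eq:km}
G(k,m)=0 .
\end{equation}

We derive a system for $(f,X,m)$. The Gauss formula reads
\[
\partial_i\partial_j\iota+\bar\Gamma(\partial_i\iota,\partial_j\iota)=\Gamma^l_{ij}\,\partial_l\iota+k_{ij}\,\nu ,
\]
where $\bar\Gamma$ and $\Gamma$ are the Christoffel symbols of $\bg$ and $g$. Since $\delta\Gamma=0$, differentiation gives
\[
\partial_i\partial_jX=m_{ij}\nu+\Gamma^l_{ij}\,\partial_lX+k_{ij}\,\delta\nu-\delta\big(\bar\Gamma(\partial_i\iota,\partial_j\iota)\big).
\]
Here $\Gamma^l_{ij}$ and $k_{ij}$ are the components of $(\partial_i\partial_jf)\,\partial_t+\bar\Gamma(\partial_i\iota,\partial_j\iota)$ in the frame $(\partial_l\iota,\nu)$. The equation therefore has the form
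\begin{equation}\label{eq:bend1}
\partial_i\partial_jX=m_{ij}\nu+(\partial_i\partial_jf)\,V+A_{ij},
\end{equation}
where $V$ and $A_{ij}$ are smooth functions of $x$ and the 1-jets of $f$ and $X$, and $V$ does not depend on $i,j$. Next, we differentiate the Gauss equation. The curvature of $g$ does not change, so
\begin{equation}\label{eq:bend2}
k\wedge m=B .
\end{equation}
Here $\wedge$ is the Kulkarni--Nomizu product. The tensor $B$ is a multiple of the variation of the pulled back curvature tensor of $\bg$, and hence is also a smooth function of $x$ and the 1-jets of $f$ and $X$.

Regard \eqref{eq:bend1} and \eqref{eq:bend2} as a system for $(f,X,m)$, with orders $(2,2,0)$. By \eqref{eq:khess}, an element $(\varphi,Y,\mu)$ of the kernel of its symbol satisfies
\[
\xi_i\xi_j(Y-\varphi V)=\mu_{ij}\nu,\qquad \rho\varphi\,(\xi\otimes\xi)\wedge m+k\wedge\mu=0 .
\]
The first equation gives $\mu=c\,\xi\otimes\xi$ and $Y=\varphi V+c\nu$ for some $c\in\R$. The second then becomes $(\xi\otimes\xi)\wedge(\rho\varphi\, m+ck)=0$. Evaluating on $(\xi,v,\xi,w)$ with $v,w\in\ker\xi$ shows that $\rho\varphi\, m+ck$ vanishes on $\ker\xi$. If $k$ and $m$ are linearly independent at a point, choose $\xi$ by Lemma \ref{le:restrict}. Then $\varphi=c=0$, so the symbol is injective.

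By Lemma \ref{le:jets}, this does not occur for generic $f$. That is, for generic $f$ and every solution of $P(u,b)=0$, the tensors $k$ and $m$ are linearly dependent at each point. By \eqref{eq:km}, it follows that $m=0$ wherever $G(k,k)\neq0$. By (i), $m=0$ everywhere, and Lemma \ref{le:killing} gives (ii).
\end{proof}

\subsection{Generic lapse}

The next proposition has an explicit hypothesis. It applies, for example, to every maximal hypersurface on which $k$ is non-zero on a dense set.

\begin{prop}\label{prop:lapse}
Assume that $\Scal(g)\neq2\Lambda$ on a dense subset of $\S$. Then for a residual set of lapses $N$, every solution of \eqref{eq:lin} has $m=0$.
\end{prop}

We start by producing the additional equation. The integral identity used here also underlies the uniqueness arguments in \cite{BO69,BF93}, where (a) gives it a sign.

\begin{lemma}\label{le:null}
For a residual set of lapses $N$, every solution of \eqref{eq:lin} satisfies $G(m,m)=0$ at each point of $\S$.
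\end{lemma}

\begin{proof}
Let $Z\subset L^2$ be the closed subspace of symmetric tensors $m'$ which satisfy $G(k,m')=0$ and $\div Sm'=0$ in the sense of distributions. For $m'\in Z$, we have
\[
\int_\S G(P(u,b),m')\,d\mu_g=\int_\S\big(2u\,G(k,m')+2\langle Sm',\nabla b\rangle\big)\,d\mu_g=0 .
\]
Hence every solution of \eqref{eq:lin} satisfies $m\in Z$ and
\begin{equation}\label{eq:orth}
\int_\S N\,G(m,m')\,d\mu_g=0\quad\text{for all }m'\in Z .
\end{equation}

For $K\in\mathbb N$ and $\chi\in C^\infty(\S)$, let $E(K,\chi)$ be the set of lapses for which some $m\in Z$ satisfies \eqref{eq:orth} and
\[
\|m\|_{H^1}\leq K,\qquad \int_\S\chi\,G(m,m)\,d\mu_g\geq\frac1K .
\]
This set is closed, since closed balls in $H^1$ are compact in $L^2$.

Assume that $E(K,\chi)$ has an interior point $N$. Then it contains $N+t_j\chi$ for a sequence of distinct numbers $t_j$. Choose corresponding tensors $m_j$. Passing to a subsequence, we have $m_j\to m$ in $L^2$. Applying \eqref{eq:orth} twice gives
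\[
\int_\S(N+t_j\chi)\,G(m_j,m_l)\,d\mu_g=0=\int_\S(N+t_l\chi)\,G(m_j,m_l)\,d\mu_g .
\]
Thus $\int_\S\chi\,G(m_j,m_l)\,d\mu_g=0$ for $j\neq l$. In the limit, $\int_\S\chi\,G(m,m)\,d\mu_g=0$, which contradicts the lower bound $1/K$.

Hence each $E(K,\chi)$ is nowhere dense. Let $\chi$ run through a countable dense subset of $C^\infty(\S)$. If \eqref{eq:lin} has a solution with $G(m,m)\not\equiv0$, then $N$ lies in one of these countably many sets.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lapse}]
Let $N$ be as in Lemma \ref{le:null} and let $(m,u,b)$ solve \eqref{eq:lin}. Then
\[
\nabla\big(2Nm+2uk+\Lie_bg\big)=0,\quad d\big(G(k,m)\big)=0,\quad d\big(G(m,m)\big)=0,\quad\div Sm=0 .
\]
Regard this as a system for $(N,m,u,b)$, with orders $(1,1,1,2)$. An element $(\hat N,\hat m,\hat u,\hat b)$ of the kernel of its symbol satisfies
\[
2N\hat m+C+\xi\odot\hat b=0,\qquad G(k,\hat m)=G(m,\hat m)=0,\qquad (S\hat m)(\xi,\cdot)=0,
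\]
where $C:=2\hat Nm+2\hat uk$. In particular, $G(C,\hat m)=0$.

Assume that $k$ and $m$ are linearly independent at a point, and choose $\xi$ by Lemma \ref{le:restrict} with $a=k$ and $c=m$. Lemma \ref{le:symbol} gives $\hat m=0$ and $C|_{\ker\xi}=0$. Hence $\hat N=\hat u=0$, and then $\hat b=0$. The symbol is therefore injective.

By Lemma \ref{le:jets}, after removing a further meagre set of lapses, $k$ and $m$ are linearly dependent at each point, for every solution. Since $G(k,m)=0$, we get $m=0$ on the dense set where $G(k,k)\neq0$. Thus $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $f\in\Sl_0$. By Proposition \ref{prop:slice}(i), Proposition \ref{prop:lapse} applies. For generic $N$, every solution of \eqref{eq:lin} therefore has $m=0$, and hence $P(u,b)=0$. Proposition \ref{prop:slice}(ii) finishes the proof.
\end{proof}

\subsection{Global uniqueness}

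With one more time derivative, uniqueness holds among all solutions, not only infinitesimally close ones.

\begin{thm}[The spatial metrics determine the spacetime]\label{thm:global}
Let $f\in\Sl_0$, and fix a lapse $N$ and vector fields $\beta,\dot\beta$. For a residual set of functions $\dot N\in C^\infty(\S)$, the following holds.

Let $g_t$ be the metrics induced by a local foliation of $M$ which starts at the graph of $f$ and has lapse and shift
\[
N_t=N+t\dot N+O(t^2),\qquad \beta_t=\beta+t\dot\beta+O(t^2).
\]
Let $\bg'$ be any solution of \eqref{eq:einstein} near $\{0\}\times\S\subset\R\times\S$, with lapse $N'_t>0$, shift $\beta'_t$ and spatial metrics
\[
g'_t=g_t+O(t^3).
\]
Then the second fundamental form $k'$ of $\{0\}\times\S$ equals $k$ or $-k$. In particular, the two maximal developments are isometric.

If $(M,\bg)$ has no non-trivial Killing field, then $k'=k$, and the two lapses and the two shifts agree up to $O(t^2)$.
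\end{thm}

\begin{proof}
Write $N'_t=N'+t\dot N'+O(t^2)$ and $\beta'_t=\beta'+t\dot\beta'+O(t^2)$. The tensor $k'$ solves \eqref{eq:ts2} and \eqref{eq:ts3} with the metric $g$. Comparing the first and second time derivatives of $g_t$ and $g_t'$ at $t=0$ gives
\begin{equation}\label{eq:first}
2N'k'+\Lie_{\beta'}g=2Nk+\Lie_\beta g=:\dot g
\end{equation}
and
\begin{multline}\label{eq:second}
2\dot N'k'+\Lie_{\dot\beta'}g+2N'Q_{k'}(N',\beta')+\Lie_{\beta'}\dot g\\
=2\dot Nk+\Lie_{\dot\beta}g+2NQ_k(N,\beta)+\Lie_\beta\dot g .
\end{multline}
Apply $\nabla^2$ to \eqref{eq:first} and to \eqref{eq:ts2} for $k'$, and apply $\nabla$ to \eqref{eq:ts3} for $k'$. Together with \eqref{eq:second}, this is a system for
\[
(\dot N,k',N',\beta',\dot N',\dot\beta'),\quad\text{with orders }(0,2,2,3,0,1).
\]

Assume that $k'$ and $k$ are linearly independent at a point, and choose $\xi$ by Lemma \ref{le:restrict} with $a=k'$ and $c=k$. Let $(v,\kappa,u,b,v',b')$ lie in the kernel of the symbol. The three differentiated equations give
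\[
2N'\kappa+2uk'+\xi\odot b=0,\qquad G(k',\kappa)=0,\qquad(S\kappa)(\xi,\cdot)=0 .
\]
By Lemma \ref{le:symbol}, applied to $k'$, we get $\kappa=0$, $u=0$ and $b=0$. Equation \eqref{eq:second} now gives $2v'k'+\xi\odot b'=2vk$. Restricting to $\ker\xi$ shows that $v=v'=0$, and hence $b'=0$. The symbol is therefore injective.

By Lemma \ref{le:jets}, for generic $\dot N$ and every $\bg'$, the tensors $k'$ and $k$ are linearly dependent at each point. Since $k$ vanishes nowhere, $k'=\sigma k$ for a smooth function $\sigma$. From $G(k',k')=G(k,k)$, we get $\sigma^2=1$ on a dense set. As $\S$ is connected, $\sigma$ is one of the constants $\pm1$. The maximal developments are isometric by \cite{CBG69}.

Equation \eqref{eq:first} now says that $P(N-\sigma N',\beta-\beta')=0$. If there are no non-trivial Killing fields, Proposition \ref{prop:slice}(ii) gives $N=\sigma N'$ and $\beta=\beta'$. Both lapses are positive, so $\sigma=1$. Finally, \eqref{eq:second} reduces to $P(\dot N-\dot N',\dot\beta-\dot\beta')=0$, so $\dot N=\dot N'$ and $\dot\beta=\dot\beta'$.
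\end{proof}

\section{Well-posedness}\label{sec:wp}

Fix an integer $s>\frac n2+1$ and write $\mathcal X^s:=H^s\times H^s\times H^{s+1}$ for the space of triples $(k,N,\beta)$. A hypersurface $f\in\Sl$, a lapse $N$ and a shift $\beta$ give a solution of \eqref{eq:ts1}--\eqref{eq:ts3}, with $\dot g:=P(N,\beta)$.

\begin{definition}
The thin sandwich problem is \emph{well-posed} at $(f,N,\beta)$ if there are open neighbourhoods $\mathcal U\subset H^{s+2}\times H^s$ of $(g,\dot g)$ and $\mathcal V\subset\mathcal X^s$ of $(k,N,\beta)$ with the following property. For all data in $\mathcal U$, equations \eqref{eq:ts1}--\eqref{eq:ts3} have exactly one solution in $\mathcal V$, and it depends continuously on the data.
\end{definition}

Our second main result is the following.

\begin{thm}[The local thin sandwich conjecture]\label{thm:wellposed}\
\begin{itemize}
\item[(i)] Assume that $(M,\bg)$ has no non-trivial Killing field. Among the pairs $(f,N)$ with definite momentum, there is an open dense set on which the problem is well-posed, for every shift and every integer $s>\frac n2+1$. The solution depends smoothly on the data, and it is smooth if the data are smooth.
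\item[(ii)] Conversely, if the problem is well-posed at some $(f,N,\beta)$, then the momentum of $f$ is definite and $(M,\bg)$ has no non-trivial Killing field.
\end{itemize}
\end{thm}

\subsection{Definite momentum}

As in \cite{BF93}, we use the implicit function theorem. However, we do not eliminate the lapse, since that would require $\Scal(g)\neq2\Lambda$ everywhere.

\begin{lemma}\label{le:fredholm}
If $\pi$ is definite and \eqref{eq:lin} has no non-zero smooth solution, then
\begin{gather*}
T:\mathcal X^s\to H^s\times H^s\times H^{s-1},\\
T(m,u,b):=\big(2Nm+P(u,b),\,G(k,m),\,\div Sm\big),
\end{gather*}
is an isomorphism.
\end{lemma}

\begin{proof}
The formal adjoint of $P$ is $P^*a=(2\langle k,a\rangle,-2\div a)$. Solving the first component of $T$ for $m$, we see that it suffices to invert
\[
A:=P^*N^{-1}SP:H^s\times H^{s+1}\to H^s\times H^{s-1}.
\]
Let $D(u,b):=(u,(1+\nabla^*\nabla)^{-1/2}b)$. Then $DAD$ is a formally self-adjoint pseudodifferential operator of order zero.

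Assume that its principal symbol at a unit covector $\xi$ annihilates $(u,b)$. Then
\[
\kappa:=-\frac1{2N}\big(2uk+\xi\odot ib\big)
\]
satisfies $G(k,\kappa)=0$ and $(S\kappa)(\xi,\cdot)=0$. Applying Lemma \ref{le:symbol} to the real and imaginary parts, with $C=2uk$, gives $u=0$ and $b=0$.

Thus $DAD$ is elliptic and self-adjoint, so $A$ is Fredholm of index zero and has smooth kernel. An element $(u,b)$ of this kernel gives a solution of \eqref{eq:lin} with $m=-P(u,b)/2N$. Hence $A$ is injective, and therefore invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wellposed}(i)]
Consider the pairs $(f,N)$ for which $\pi$ is definite and \eqref{eq:lin} has only the zero solution. By Theorem \ref{thm:unique}, they are dense among the pairs with definite momentum. They form an open set, by Lemma \ref{le:fredholm} and since $T$ depends continuously on $(f,N)$.

As $s>\frac n2+1$, equations \eqref{eq:ts1}--\eqref{eq:ts3} describe the zero set of a smooth map from an open subset of $(H^{s+2}\times H^s)\times\mathcal X^s$ to $H^s\times H^s\times H^{s-1}$. Its derivative with respect to $(k,N,\beta)$ is $T$, up to a constant factor in the second component. The implicit function theorem gives well-posedness, with a smooth solution map $F:\mathcal U\to\mathcal V$.

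Finally, let $d\in\mathcal U$ be smooth. For $\tau\in\R^l$, let $\phi_\tau$ be the composition of the flows of $l$ given vector fields for the times $\tau_1,\dots,\tau_l$. By uniqueness, $\phi_\tau^*F(d)=F(\phi_\tau^*d)$ for small $\tau$. The right hand side is a smooth function of $\tau$ with values in $\mathcal X^s$. Hence all iterated Lie derivatives of $F(d)$ lie in $\mathcal X^s$, so $F(d)$ is smooth.
\end{proof}

\subsection{Indefinite momentum}

In the indefinite case, it is existence that fails. The following theorem is global, and it uses neither \eqref{eq:ts2} nor the sign of $N$.

\begin{thm}[Generic non-existence]\label{thm:nonexistence}
Let $g$ be any smooth Riemannian metric on $\S$. The set of $\dot g\in H^s$ for which \eqref{eq:ts1} and \eqref{eq:ts3} have a solution in $\mathcal X^s$ with indefinite momentum is meagre in $H^s$.
\end{thm}

The proof is based on a scalar equation for the lapse.

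\begin{lemma}\label{le:scalar}
Every solution of \eqref{eq:ts1} and \eqref{eq:ts3} in $\mathcal X^s$ satisfies
\begin{equation}\label{eq:scalar}
\div\div S\dot g=2\langle\pi,\Hess\, N\rangle+2\div\big(\Ric(g)(\beta)\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $S\dot g=2N\pi+S\Lie_\beta g$. Since $\div\pi=0$, we get $\div\div(N\pi)=\langle\pi,\Hess\, N\rangle$. Commuting derivatives gives
\[
(\div S\Lie_\beta g)_j=\nabla^i(\nabla_i\beta_j-\nabla_j\beta_i)+2\Ric(g)_{jl}\beta^l .
\]
The first term on the right is the divergence of a two-form, so it is divergence free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonexistence}]
For $K\in\mathbb N$ and a Morse function $\psi$, let $F(K,\psi)$ be the set of $\dot g\in H^s$ for which there is a solution with
\[
\|(k,N,\beta)\|_{\mathcal X^s}\leq K,\qquad \max_\S\pi(d\psi,d\psi)\geq\frac1K,\qquad\min_\S\pi(d\psi,d\psi)\leq-\frac1K .
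\]
This set is closed, by weak compactness and the compact embedding $H^s\subset C^1$.

Fix a countable family of Morse functions which is dense in $C^\infty(\S)$. An indefinite continuous tensor takes opposite signs on two covectors with distinct base points. Hence $\pi(d\psi,d\psi)$ takes both signs for some $\psi$ in the family. It therefore suffices to show that each $F(K,\psi)$ has empty interior.

Assume that $\dot g_0$ is an interior point. If $\epsilon>0$ is small enough, then
\[
\dot g_\lambda:=\dot g_0+\epsilon\lambda^{-s}\cos(\lambda\psi)\,g\in F(K,\psi)\quad\text{for all }\lambda\in\mathbb N .
\]
Let $(k_\lambda,N_\lambda,\beta_\lambda)$ be corresponding solutions. Along a subsequence, $\pi_\lambda\to\pi$ in $C^1$ and
\[
e^{-i\lambda\psi}\,\nabla^sN_\lambda\rightharpoonup W\quad\text{weakly in }L^2 .
\]
The $C^1$-function $p:=\pi(d\psi,d\psi)$ takes both signs on $\Omega:=\{d\psi\neq0\}$. This set is connected, being the complement of a finite set. We will repeatedly use that
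\begin{equation}\label{eq:RL}
e^{-i\lambda\psi}r_\lambda\rightharpoonup0\quad\text{whenever }(r_\lambda)\text{ is precompact in }L^2 ,
\end{equation}
which is the Riemann--Lebesgue lemma.

Let us determine the form of $W$. Permuting the indices of $\nabla^sN_\lambda$ changes it by terms bounded in $H^1$. By \eqref{eq:RL}, the tensor $W$ is symmetric. Moreover,
\[
\nabla_j(\nabla^sN_\lambda)_{l\cdots}-\nabla_l(\nabla^sN_\lambda)_{j\cdots}
\]
is a curvature term and is bounded in $L^2$. Multiply it by $\lambda^{-1}e^{-i\lambda\psi}$, test against a smooth tensor field and integrate by parts. In the limit, we obtain $\partial_j\psi\,W_{l\cdots}=\partial_l\psi\,W_{j\cdots}$. Consequently,
\[
W=w\,(d\psi)^{\otimes s}\ \text{ on }\Omega,\qquad w\in L^2_{loc}(\Omega).
\]

Now apply $\nabla^{s-2}$ to \eqref{eq:scalar}. This gives
\begin{equation}\label{eq:top}
\nabla^{s-2}\div\div S\dot g_\lambda=2\pi_\lambda^{jl}\,\nabla^{s-2}\nabla_j\nabla_lN_\lambda+r_\lambda .
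\end{equation}
The remainder $r_\lambda$ consists of $2\nabla^{s-2}\div(\Ric(g)(\beta_\lambda))$ and of contractions of $\nabla^q\pi_\lambda\otimes\nabla^{s-q}N_\lambda$ with $1\leq q\leq s-2$. Since $\nabla\pi_\lambda$ and $\nabla N_\lambda$ are bounded in $H^{s-1}\cap L^\infty$, the Moser product estimate shows that $r_\lambda$ is bounded in $H^1$.

As $Sg=(1-n)g$, the left hand side of \eqref{eq:top} equals
\[
\nabla^{s-2}\div\div S\dot g_0+(1-n)\epsilon\,\mathrm{Re}\big(i^se^{i\lambda\psi}\big)\,|d\psi|^2(d\psi)^{\otimes(s-2)}+O(\lambda^{-1}).
\]
Multiply \eqref{eq:top} by $e^{-i\lambda\psi}$ and pass to the weak limit, using \eqref{eq:RL} and $e^{-2i\lambda\psi}\rightharpoonup0$. We obtain
\[
\tfrac12(1-n)\,\epsilon\, i^s\,|d\psi|^2=2wp\quad\text{almost everywhere on }\Omega .
\]
Hence $p\neq0$ almost everywhere and $1/p\in L^2_{loc}(\Omega)$. But then
\[
\Big|\nabla\frac p{\sqrt{p^2+\eta^2}}\Big|=\frac{\eta^2\,|\nabla p|}{(p^2+\eta^2)^{3/2}}\leq\eta\,\frac{|\nabla p|}{p^2}\longrightarrow0\quad\text{in }L^1_{loc}(\Omega)
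\]
as $\eta\searrow0$. The sign of $p$ therefore has vanishing distributional derivative, so it is constant almost everywhere on $\Omega$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wellposed}(ii)]
A non-trivial Killing field has a non-zero restriction $u\nu+b$ to the hypersurface. The triples $(k,N+\epsilon u,\beta+\epsilon b)$ then solve the equations with the same data, which contradicts uniqueness.

Assume that $\pi$ is not definite. Then it has a non-zero null covector at some point, and a quadratic form with a non-zero null vector is a limit of indefinite forms. By \eqref{eq:khess}, there are $f'\in\Sl$ arbitrarily close to $f$ whose momentum is indefinite. Let $(g',k')$ be the fundamental forms of $f'$ and put $\dot g':=2Nk'+\Lie_\beta g'$.

If $f'$ is close enough to $f$, then $(g',\dot g')\in\mathcal U$, and $(k',N,\beta)$ is the corresponding solution in $\mathcal V$. By continuous dependence, the data $(g',\gamma)$ have a solution with indefinite momentum for all $\gamma$ in an $H^s$-neighbourhood of $\dot g'$. This contradicts Theorem \ref{thm:nonexistence}.
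\end{proof}

\appendix

\section{Counting jets}

The argument in this appendix is classical. We include it in the precise form used above.

Let $U$ be a coordinate chart of $\S$. Consider unknown functions $w=(w_0,\dots,w_d)$, with assigned \emph{orders} $r_0,\dots,r_d\geq0$, and a system
\[
E\big(x,(\partial^\alpha w_i)_{|\alpha|\leq r_i}\big)=0 ,
\]
where $E$ is a smooth $\R^q$-valued map on an open subset of the corresponding jet space. The \emph{symbol} at a jet and a covector $\xi\neq0$ is the linear map
\[
\R^{d+1}\to\R^q,\qquad v\mapsto\sum_{i=0}^d\sum_{|\alpha|=r_i}\frac{\partial E}{\partial(\partial^\alpha w_i)}\,\xi^\alpha v_i .
\]
A smooth local solution is \emph{non-characteristic} at $x$ if the symbol at its jet is injective for at least one $\xi$.

\begin{lemma}\label{le:jets}
Let $\mathcal B$ be the set of $w_0\in C^\infty(\S)$ which, near some $x\in U$, are the zeroth component of a smooth local solution that is non-characteristic at $x$. Then $\mathcal B$ is meagre in $C^\infty(\S)$.
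\end{lemma}

\begin{proof}
Consider a jet at which $E=0$ and the symbol is injective for some $\xi$. After a linear change of coordinates, we may assume that $\xi=dx^n$. Call a derivative $\partial^\alpha w_i$ \emph{free} if $\alpha_n<r_i$. Choose $d+1$ components of $E$ whose Jacobian with respect to $(\partial_n^{r_i}w_i)_i$ is invertible. By the implicit function theorem, on a neighbourhood of the given jet the system implies
\begin{equation}\label{eq:CK}
\partial_n^{r_i}w_i=F_i\big(x,\text{ the free }\partial^\gamma w_l\text{ with }|\gamma|\leq r_l\big),\qquad i=0,\dots,d,
\end{equation}
with smooth functions $F_i$. Countably many such neighbourhoods cover all the jets in question. It is therefore enough to treat one system of the form \eqref{eq:CK}.

Let $j\in\mathbb N$ and let $\alpha$ satisfy $|\alpha|\leq r_i+j$ and $\alpha_n\geq r_i$. Differentiating \eqref{eq:CK} expresses $\partial^\alpha w_i$ through derivatives $\partial^\gamma w_l$ with
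\[
|\gamma|\leq r_l+j,\qquad\gamma_n-r_l<\alpha_n-r_i .
\]
By induction on $\alpha_n-r_i$, every such $\partial^\alpha w_i$ is a smooth function of $x$ and the free derivatives $\partial^\gamma w_l$ with $|\gamma|\leq r_l+j$. The number $D$ of these variables is $O(j^{n-1})$.

Hence there is a smooth map $\Psi$, from an open set $O\subset\R^D$ to the space of $(r_0+j)$-jets of functions, whose image contains the jets of the zeroth components of all solutions. Write $x(z)$ for the base point of $\Psi(z)$. The space $\mathcal P$ of polynomials of degree at most $r_0+j$ has dimension at least $j^n/n!$. Fix $j$ so large that $\dim\mathcal P>D$.

For a compact set $C\subset O$, let $\mathcal B_C$ be the set of $w_0\in C^\infty(\S)$ whose jet at $x(z)$ equals $\Psi(z)$ for some $z\in C$. This set is closed. To see that it has empty interior, let $w_0$ be arbitrary and choose $\chi\in C_c^\infty(U)$ equal to $1$ near $x(C)$.

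If $p\in\mathcal P$ and $w_0+\chi p\in\mathcal B_C$, then for some $z\in C$, the polynomial $p$ is the unique element of $\mathcal P$ whose jet at $x(z)$ is $\Psi(z)$ minus the jet of $w_0$. This element depends smoothly on $z\in O$. Since $D<\dim\mathcal P$, such polynomials form a null set. Thus $w_0+\chi p\notin\mathcal B_C$ for some arbitrarily small $p$. Exhausting $O$ by countably many compact sets proves the lemma.
\end{proof}

\end{document}
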